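\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Wind}{Wind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Area of simple arcs and rectangular pegs]{Area of simple arcs and the
rectangular peg problem for $\frac12$--H\"older curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $\frac12$--H\"older Jordan curve, and hence every Jordan
curve of finite $2$--variation, inscribes a rectangle of each aspect ratio. In
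particular, it inscribes a square. This settles the critical case left open by
Li--Pan and Asano--Ike, who treat finite $p$--variation for $p<2$.

By a theorem of Asano and Ike, it suffices to approximate the curve by smooth
Jordan curves along which the signed area converges uniformly. The obstacle is
that Young integration breaks down at exponent $\frac12$, where the H\"older
norm of a planar curve no longer bounds its area.

We adapt the method by which Antonelli and Young control area at this exponent
in the Heisenberg group. We show that the area of a simple arc is controlled by
a sum of squares with only one term for each turn that the arc makes around an
endpoint. We also characterize the Jordan curves that admit the required
approximations. The characterization shows that $\frac12$ is the smallest
H\"older exponent that guarantees their existence.
\end{abstract}

\maketitle
\tableofcontents

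\section{Introduction}

\subsection{The rectangular peg problem}\label{sec:intro-peg}
In 1911, Toeplitz \cite{Toeplitz} asked whether every Jordan curve in the plane
contains the four vertices of a square. We say that a curve \emph{inscribes
every rectangle} if it contains the vertices of a similar copy of each
nondegenerate rectangle. The rectangular peg problem asks whether all Jordan
curves have this stronger property. Both questions have positive answers for
sufficiently regular curves. One cannot simply pass to a limit, because the
rectangles inscribed in smooth approximations of a rough curve may shrink to a
point. See \cite{Matschke} for the history.

In this paper we solve the problem for $\frac12$--H\"older curves and for two
other classes of rough curves. Definitions and notation are collected in
Section~\ref{sec:prel}.

\begin{thm}\label{thm:main}
Let $\gamma=(x,y)$ be a Jordan curve that satisfies one of the following
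conditions.
\begin{enumerate}
\item $\gamma$ has finite $2$--variation. This holds if $\gamma$ is
$\frac12$--H\"older.
\item $x$ has finite $p$--variation and $y$ has finite $q$--variation, where
$1\le p,q\le\infty$ and $\frac1p+\frac1q=1$.
\item There are $C\ge1$ and $\frac13<\kappa\le1$ such that any two points $z,z'$
of the curve are joined by a subarc of diameter at most $C|z-z'|^\kappa$.
\end{enumerate}
Then $\gamma$ inscribes every rectangle.
\end{thm}

To our knowledge, part (1) was not known even for squares. Stromquist
\cite{Stromquist} found squares on locally monotone curves. Tao \cite{Tao} used
signed areas to keep squares from shrinking, and found squares on curves made
of two graphs with Lipschitz constants less than $1$. Greene and Lobb solved the
rectangular peg problem for smooth curves \cite{GL-smooth}, developed a Floer
homology for inscribed rectangles \cite{GL-Floer}, and showed that an arbitrary
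Jordan curve realizes a set of aspect ratios of positive measure
\cite{GL-measure}.

The closest results come from a theorem of Asano and Ike \cite{AI-rectifiable}.
A Jordan curve is \emph{Liouville regular} if it is a uniform limit of smooth
Jordan curves along which the primitives of $x\ud y-y\ud x$ also converge
uniformly (Definition~\ref{def:LR}). Asano and Ike proved that such curves
inscribe every rectangle, and that rectifiable curves and locally monotone
curves are Liouville regular. Li and Pan \cite{LiPan} and Asano and Ike
\cite{AI-Liouville} then reached curves of finite $p$--variation with $p<2$. The
second paper also covers the mixed condition in (2), imposed locally, when
$\frac1p+\frac1q>1$ or $(p,q)=(1,\infty)$, and it considers H\"older domains.

The strict inequalities in these results are those of Young's integral
\cite{Young}, and for general curves they cannot be relaxed. For instance, the
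closed curves
\begin{equation}\label{eq:lacunary}
t\mapsto\sum_{k=1}^m2^{-k/2}e^{i2^kt},\qquad 0\le t\le2\pi,
\end{equation}
are $\frac12$--H\"older with a constant independent of $m$, and their signed
area is $\pi m$. An estimate at the critical exponent must therefore use the
fact that a Jordan curve does not cross itself.

We do this by means of the following quantity. Let $\alpha\from[0,1]\to\C$ be a
simple arc, and describe it in polar coordinates centered at its final point:
\begin{equation}\label{eq:polar}
\alpha(t)=\alpha(1)+r(t)e^{i\theta(t)},\qquad 0\le t<1,
\end{equation}
where $r>0$ and $\theta\from[0,1)\to\R$ is continuous. For $\phi\in\R$, let
\[
\rho(\phi)=\sup\{r(t):\theta(t)=\phi\},
\]
with $\sup\emptyset=0$. Angles are not reduced modulo $2\pi$ here. The
\emph{swept area} of $\alpha$ is
\begin{equation}\label{eq:def-sigma}
\sigma(\alpha)=\frac12\int_\R\rho(\phi)^2\ud\phi\in[0,\infty].
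\end{equation}
This is the area covered by the segments from $\alpha(1)$ to $\alpha(t)$ on the
universal cover of $\C\setminus\{\alpha(1)\}$. A point of the cover is counted
once, however often the segments pass over it. Theorem~\ref{thm:main} is a
consequence of the following criterion.

\begin{thm}\label{thm:criterion}
Let $\gamma$ be a Jordan curve such that
\begin{equation}\label{eq:criterion}
\lim_{\delta\to0}\ \sup_{\diam\alpha\le\delta}\sigma(\alpha)=0,
\end{equation}
where $\alpha$ ranges over the subarcs of $\gamma$, with both orientations. Then
$\gamma$ is Liouville regular and inscribes every rectangle. The same is true of
the image of $\gamma$ under any bilipschitz homeomorphism of the plane.
\end{thm}

Condition \eqref{eq:criterion} is local and does not refer to a
parameterization. It restricts what a counterexample to Toeplitz's conjecture can
look like. For some $c>0$ and for arbitrarily small $d$, a counterexample must
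have a subarc of diameter $d$ that winds at least $cd^{-2}$ times around one of
its own endpoints.

Our approach comes from the proof of the coarea formula in the Heisenberg group
by Antonelli and Young \cite{AY}. They need the areas of curves that are at best
$\frac12$--H\"older. They fill the space between successive approximations of a
curve with cells, and write the change in area as the sum of the areas of the
cells plus the contribution of two side curves \cite[Section~6]{AY}. The squared
diameters of the cells are summable on almost every fiber of a map, by an $L_2$
estimate and Fubini's theorem \cite[Section~5.2]{AY}. They also observe that a
square-summable family of cells dominates the winding number
\cite[Appendix~B.3]{AY}. We use these ideas, rather than the theorems of
\cite{AY}, in four steps.

\begin{enumerate}
\item We approximate $\gamma$ by the level curves of a Riemann map $f$. The cells
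between these curves are disjoint, so their areas are summable for every Jordan
curve. Only the side curves, which are images of radii, can cause trouble.
\item The bound $\int|f'|^2<\infty$ replaces the Dorronsoro estimate used in
\cite{AY}. By Fubini's theorem, there is a short side curve near every point; in
this setting the argument is the classical length--area method. It follows that
$\gamma$ is Liouville regular exactly when small rectifiable crosscuts of its
interior have small signed area. We state this in Section~\ref{sec:reduction}
and prove it in Section~\ref{sec:approx}.
\item We dominate the winding number of a crosscut by the sectors that the
corresponding subarc of $\gamma$ sweeps around its two endpoints
(Section~\ref{sec:winding}).
\item Different turns around one point take place at different times. Their
contributions can therefore be added within a single variation sum, with no sum
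over scales. This gives \eqref{eq:criterion} at the critical exponent
(Section~\ref{sec:sigma}).
\end{enumerate}

We do not prove Toeplitz's conjecture for all Jordan curves, nor for all
H\"older curves of exponent less than $\frac12$. Liouville regularity alone
cannot give such a result. In Appendix~\ref{app:example} we check that a
familiar spiral is not Liouville regular, although it has H\"older
parameterizations of every exponent less than $\frac12$ and satisfies the
inequality in (3) with $\kappa=\frac13$. So both $\frac12$ and $\frac13$ are
sharp thresholds for Liouville regularity.

\subsection{An area bound for simple arcs}\label{sec:intro-area}
Steps (3) and (4) show that Young's inequality for the signed area remains true
at the critical exponents if the curve is simple. For an arc $\alpha$, let
$\bar\alpha$ be its reverse, and let $\hat\alpha$ be the closed curve formed by
$\alpha$ and its chord. We write $V_p$ for the $p$--variation and $|E|$ for the
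Lebesgue measure of $E$.

\begin{thm}\label{thm:area}
Let $\alpha=(x,y)$ be a simple arc in the plane. Then
\begin{equation}\label{eq:area-sigma}
\int_{\C\setminus\hat\alpha}|\Wind(\hat\alpha,z)|\ud z
\le\sigma(\alpha)+\sigma(\bar\alpha)+|\conv\alpha|.
\end{equation}
If $\frac1p+\frac1q=1$ and $V_p(x)$ and $V_q(y)$ are finite, then
\begin{equation}\label{eq:area-young}
\int_{\C\setminus\hat\alpha}|\Wind(\hat\alpha,z)|\ud z\le17\,V_p(x)V_q(y).
\end{equation}
\end{thm}

The curves \eqref{eq:lacunary} show that \eqref{eq:area-young} fails without
simplicity. Boedihardjo and Geng \cite{BG} proved Green's theorem for Jordan
curves of finite $p$--variation with $p<2$. For a $\frac12$--H\"older closed
curve, simple or not, \cite[Theorem~1.2 and Appendix~B.3]{AY} give the existence
of the signed area and the integrability of the winding number, provided that a
sum of squares over all dyadic intervals converges. The H\"older condition bounds
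each generation of that sum, but not the whole sum. Theorem~\ref{thm:area} needs
no such additional hypothesis. On the other hand, it makes no claim about the
convergence of Riemann sums.

\section{Preliminaries}\label{sec:prel}

\subsection{Curves and general notation}
We identify $\R^2$ with $\C$. Integrals over planar sets are taken with respect
to Lebesgue measure. Note that $|\conv E|\le(\diam E)^2$ for every bounded
$E\subset\C$. We write $a\lesssim b$ if $a\le cb$ for a constant $c$, and
subscripts indicate what $c$ may depend on.

A \emph{path} is a continuous map from a compact interval to $\C$, and an
\emph{arc} is an injective path. We use the same letter for a path and its image.
Arcs are nowhere dense in the plane. We denote length by $\ell$, concatenation by
$\diamond$, and the oriented segment from $a$ to $b$ by $[a,b]$. If $\alpha$ runs
from $a$ to $b$, then $\hat\alpha=\alpha\diamond[b,a]$.

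A \emph{Jordan curve} is a continuous $2\pi$--periodic map $\gamma\from\R\to\C$
that is injective on $[0,2\pi)$. Its image is denoted by $\Gamma$, and the
bounded component of $\C\setminus\Gamma$ by $\Omega$. Since
$\R/2\pi\Z\to\Gamma$ is a homeomorphism, two nearby points of $\Gamma$ are the
endpoints of a subarc $\gamma|_{[s,t]}$ for which $t-s$ and
$\diam\gamma([s,t])$ are small, uniformly in the two points. A \emph{crosscut}
of $\Omega$ is an arc whose endpoints lie on $\Gamma$ and whose other points lie
in $\Omega$.

For a continuous function $u$ on a compact interval $I$ and $1\le p<\infty$, let
\[
V_p(u)=V_p(u;I)=\sup_{t_0<\dots<t_k}
\Big(\sum_{j=1}^k|u(t_j)-u(t_{j-1})|^p\Big)^{1/p},
\]
where the $t_j$ lie in $I$, and let $V_\infty(u)=\diam u(I)$. For a Jordan curve,
finite variation means finite variation over one period. If $V_p(u;I)<\infty$,
then
\begin{equation}\label{eq:control}
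\lim_{\delta\to0}\ \sup\{V_p(u;[s,t]):[s,t]\subset I,\ t-s\le\delta\}=0;
\end{equation}
see \cite[Proposition~5.8]{FV}. For $p=\infty$, this is uniform continuity.

\subsection{Signed area and winding number}
For a closed path $c$, the winding number $\Wind(c,\cdot)$ is an integer-valued,
locally constant function on $\C\setminus c$. It vanishes on the unbounded
component of $\C\setminus c$, and in particular outside $\conv c$. If $c$ is a
Jordan curve, its values lie in $\{0,1\}$ or in $\{0,-1\}$. We will use the
following remark several times.

\begin{lemma}\label{lem:usc}
Let $c$ be a closed path and let $F\from\C\to[0,\infty]$ be upper
semicontinuous. If $|\Wind(c,\cdot)|\le F$ on a dense subset of $\C\setminus c$,
then the same inequality holds on all of $\C\setminus c$.
\end{lemma}
\begin{proof}
Let $z\notin c$ and let $z_j\to z$ within the dense subset. For large $j$ we have
$|\Wind(c,z)|=|\Wind(c,z_j)|\le F(z_j)$, and $\limsup_jF(z_j)\le F(z)$.
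\end{proof}

The \emph{signed area} of a rectifiable path $\alpha$ is
\[
A(\alpha)=\frac12\int_\alpha(x\ud y-y\ud x).
\]
It is additive under concatenation and satisfies
\begin{equation}\label{eq:A-length}
|A(\alpha)|\le\tfrac12\,\ell(\alpha)\max|\alpha|.
\end{equation}
If $c$ is closed and rectifiable, then $c$ has measure zero, $\Wind(c,\cdot)$ is
integrable, and Green's formula reads
\begin{equation}\label{eq:green}
A(c)=\int_\C\Wind(c,z)\ud z.
\end{equation}
In particular, if $c$ is a rectifiable Jordan curve, then $|A(c)|$ is the area
that it encloses, so $|A(c)|\le(\diam c)^2$.

\subsection{Liouville regular curves}
The following notion was introduced in \cite{AI-rectifiable}, where such curves
are said to admit a continuous Legendrian lift. The name is from
\cite{AI-Liouville}.

\begin{defn}\label{def:LR}
A Jordan curve $\gamma$ is \emph{Liouville regular} if there are smooth embedded
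Jordan curves $\gamma_n$ such that $\gamma_n\to\gamma$ uniformly and the
functions
\[
h_n(t)=\frac12\int_0^t\gamma_n^*(x\ud y-y\ud x)
\]
converge uniformly on compact subsets of $\R$.
\end{defn}

Using $y\ud x$ in place of $\frac12(x\ud y-y\ud x)$ gives the same notion,
because the two forms differ by a sign and an exact form. The notion is also
independent of the parameterization of $\Gamma$, because every homeomorphism of
the circle is a uniform limit of diffeomorphisms.

\begin{thm}[Asano--Ike \cite{AI-rectifiable}; see also \cite{AI-Liouville}]
\label{thm:AI}
Every Liouville regular Jordan curve inscribes every rectangle.
\end{thm}

This theorem, proved by microlocal sheaf theory, is our only input from
symplectic topology.

\section{Reduction to crosscuts}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:criterion} from two propositions. The
first characterizes Liouville regularity by a condition that involves no
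approximating sequence. It also shows that if any sequence works in
Definition~\ref{def:LR}, then the level curves of the Riemann map do.

Let $f\from\D\to\Omega$ be a conformal bijection from the unit disc. By
Carath\'eodory's theorem \cite[Theorem~2.6]{Pommerenke}, it extends to a
homeomorphism $\overline\D\to\overline\Omega$. For $0<r\le1$, let
$g_r(t)=f(re^{it})$, and for $0<r<1$, let
\begin{equation}\label{eq:def-H}
H_r(t)=\frac12\int_0^tg_r^*(x\ud y-y\ud x).
\end{equation}

\begin{prop}\label{prop:crosscuts}
For any Jordan curve $\gamma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\gamma$ is Liouville regular.
\item[(b)] For every $\epsilon>0$ there is a $\delta>0$ such that
$|A(\beta)|<\epsilon$ for every rectifiable crosscut $\beta$ of $\Omega$ with
$\diam\beta<\delta$.
\item[(c)] The functions $H_r$ converge uniformly on compact sets as $r\to1$.
\end{enumerate}
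\end{prop}

The second is a pointwise form of \eqref{eq:area-sigma}.

\begin{prop}\label{prop:majorant}
For any arc $\alpha$, there is an upper sem\-i\-con\-tin\-u\-ous function
$F_\alpha\from\C\to[0,\infty]$ such that $|\Wind(\hat\alpha,\cdot)|\le F_\alpha$
on $\C\setminus\hat\alpha$ and
\[
\int_\C F_\alpha\le\sigma(\alpha)+\sigma(\bar\alpha)+|\conv\alpha|.
\]
\end{prop}

These are proved in Sections~\ref{sec:approx} and~\ref{sec:winding}. The
semicontinuity of $F_\alpha$ lets us handle curves of positive measure along with
all others.

\subsection{Proof of Theorem~\ref{thm:criterion}}
Let $\beta$ be a rectifiable crosscut of $\Omega$ from $a$ to $b$. Let $\alpha$
be a subarc of $\Gamma$ from $a$ to $b$ of least diameter, and let
$K=\conv(\alpha\cup\beta)$. Then $\beta\diamond\bar\alpha$ is a Jordan curve in
$K$. Hence, for $z\notin\alpha\cup\hat\beta$,
\[
|\Wind(\hat\beta,z)|
=|\Wind(\hat\alpha,z)+\Wind(\beta\diamond\bar\alpha,z)|
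\le F_\alpha(z)+\mathbf 1_K(z).
\]
Since $\alpha$ is nowhere dense and $K$ is closed, Lemma~\ref{lem:usc} extends
the resulting bound on $|\Wind(\hat\beta,z)|$ to all $z\notin\hat\beta$.
Integrating,
\begin{equation}\label{eq:crosscut-bound}
\int_\C|\Wind(\hat\beta,z)|\ud z
\le\sigma(\alpha)+\sigma(\bar\alpha)+2(\diam K)^2.
\end{equation}
As $\diam\beta\to0$, we have $\diam K\to0$, uniformly in $\beta$. By
\eqref{eq:criterion}, the right side of \eqref{eq:crosscut-bound} therefore tends
to $0$ uniformly.

Let $\Phi$ be an $L$--bilipschitz homeomorphism of $\C$, possibly the identity,
and let $M$ be the maximum of $|\Phi|$ on $\conv\Gamma$. Every rectifiable
crosscut of $\Phi(\Omega)$ has the form $\Phi\circ\beta$, with $\beta$ as above
and $\diam\beta\le L\diam(\Phi\circ\beta)$. A homeomorphism of the plane
preserves winding numbers up to sign, and $|\Phi(E)|\le L^2|E|$ for measurable
$E$. So \eqref{eq:A-length} and \eqref{eq:green} give
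\begin{align*}
|A(\Phi\circ\beta)|
&\le|A(\Phi\circ\hat\beta)|+|A(\Phi\circ[b,a])|\\
&\le L^2\int_\C|\Wind(\hat\beta,z)|\ud z+\tfrac12ML\diam\beta.
\end{align*}
This tends to $0$ uniformly with $\diam\beta$. By
Proposition~\ref{prop:crosscuts}, the curve $\Phi\circ\gamma$ is Liouville
regular, and by Theorem~\ref{thm:AI} it inscribes every rectangle.\qed

\section{Bounds on \texorpdfstring{$\sigma$}{sigma}}\label{sec:sigma}

We now verify \eqref{eq:criterion} under the hypotheses of
Theorem~\ref{thm:main}. Swept area is invariant under translations, so in the two
lemmas below we take $\alpha\from[0,1]\to\C$ to be an arc with $\alpha(1)=0$. With
$r$, $\theta$ and $\rho$ as in Section~\ref{sec:intro-peg}, and for $k\in\Z$, let
\begin{align*}
T_k&=\{t\in[0,1):2\pi k\le\theta(t)<2\pi(k+1)\},\\
S_k&=\{\lambda\alpha(t):t\in T_k,\ 0\le\lambda\le1\}.
\end{align*}
Thus $T_k$ is the set of times that $\alpha$ spends on the $k$th sheet of the
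universal cover of $\C\setminus\{0\}$, and $S_k$ is the sector swept on that
sheet. Integration in polar coordinates gives
\begin{equation}\label{eq:sigma-sectors}
\sigma(\alpha)=\sum_{k\in\Z}|S_k|.
\end{equation}

\begin{lemma}\label{lem:young}
Let $\alpha=(x,y)$ be an arc, let $\frac1p+\frac1q=1$, and suppose that $V_p(x)$
and $V_q(y)$ are finite. Then
\[
\sigma(\alpha)\le8\,V_p(x)V_q(y).
\]
\end{lemma}
\begin{proof}
Suppose first that the interval $\theta([0,1))$ has length at most $2\pi$. Then
the sets $S_k$ are subsets of $\conv\alpha$ that are disjoint up to measure zero.
So
\[
\sigma(\alpha)\le|\conv\alpha|\le V_\infty(x)V_\infty(y)\le V_p(x)V_q(y).
\]

Now suppose that $\theta([0,1))$ has length greater than $2\pi$. Let
\[
X_k=\sup_{T_k}|x|,\qquad Y_k=\sup_{T_k}|y|,
\]
with both equal to $0$ if $T_k$ is empty. Since
$S_k\subset[-X_k,X_k]\times[-Y_k,Y_k]$, we have
\begin{equation}\label{eq:XY}
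\sigma(\alpha)\le4\sum_kX_kY_k.
\end{equation}
We claim that
\begin{equation}\label{eq:X-bound}
\|(X_k)_k\|_{\ell^p}\le2^{1/p}V_p(x).
\end{equation}
For $p=\infty$, this holds because $x(1)=0$.

Let $p<\infty$, and choose a time $t_k$ in each nonempty $T_k$. By our assumption
on the range of $\theta$, there is a time $t_k'$ with
$|\theta(t_k')-\theta(t_k)|>\pi$. Move from $t_k$ toward $t_k'$, and let $s_k$ be
the first time at which $\theta\in\frac\pi2+\pi\Z$. Then $x(s_k)=0$, and
$|\theta-\theta(t_k)|<\pi$ on the closed interval $I_k$ with endpoints $s_k$ and
$t_k$. Thus
\[
\theta(I_k)\subset(2\pi k-\pi,\,2\pi k+3\pi).
\]
It follows that the intervals $I_k$ with $k$ even are pairwise disjoint, as are
those with $k$ odd. Therefore
\[
\sum_k|x(t_k)|^p=\sum_k|x(t_k)-x(s_k)|^p\le2V_p(x)^p.
\]
Taking the supremum over the choices of the $t_k$ proves \eqref{eq:X-bound}.

The same argument, with $\pi\Z$ in place of $\frac\pi2+\pi\Z$, gives
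$\|(Y_k)_k\|_{\ell^q}\le2^{1/q}V_q(y)$. The lemma follows from \eqref{eq:XY} and
H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:three-point}
Let $C\ge1$ and $\frac13<\kappa\le1$. Let $\alpha$ be an arc with
$\diam\alpha\le1$, and suppose that the subarc between any two points
$z,z'\in\alpha$ has diameter at most $C|z-z'|^\kappa$. Then
\[
\sigma(\alpha)\lesssim_{C,\kappa}(\diam\alpha)^{3-1/\kappa}.
\]
\end{lemma}
\begin{proof}
Let $R_k=\sup_{T_k}r$, so that $\sigma(\alpha)\le\pi\sum_kR_k^2$ by
\eqref{eq:sigma-sectors}. For $0<s\le1$, let
\[
Q_s=\{k\in\Z:s<R_k\le2s\},\qquad w=\Big(\frac{s}{2C}\Big)^{1/\kappa}\le\frac s2.
\]
We bound $\#Q_s$ by a packing argument.

For $k\in Q_s$, choose $t_k\in T_k$ with $r(t_k)>s$. Let $\alpha_k$ be the subarc
from time $t_k$ to the first later time at which $\alpha$ is at distance $s/2$
from $\alpha(t_k)$. Such a time exists because $\alpha(1)=0$. Along $\alpha_k$,
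\[
\tfrac12s<r\le\tfrac52s\qquad\text{and}\qquad|\theta-\theta(t_k)|<\tfrac\pi6.
\]

Let $k,k'\in Q_s$ with $|k-k'|\ge2$, and let $z\in\alpha_k$ and
$z'\in\alpha_{k'}$. The values of $\theta$ at $z$ and at $z'$ differ by more than
$\pi$, so the subarc between them meets the ray from $0$ through $-z$. Its
diameter is thus at least $|z|>s/2$, and the hypothesis gives $|z-z'|\ge w$.

Let $U_k$ be the open $\frac w2$--neighborhood of $\alpha_k$. We have shown that
the sets $U_k$ with $k\in Q_s$ of a given parity are pairwise disjoint. They lie
in the disc of radius $3s$ about $0$. The orthogonal projection of $\alpha_k$ to
the line through its endpoints contains a segment of length $s/2$, and over each
point of that segment $U_k$ contains a perpendicular segment of length $w$. So
$|U_k|\ge sw/2$, and
\[
\#Q_s\le2\cdot\frac{9\pi s^2}{sw/2}\lesssim_{C,\kappa}s^{1-1/\kappa}.
\]
Summing over $s=2^{-j}\diam\alpha$ with $j\ge1$, we find
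\[
\sigma(\alpha)\le\sum_s4\pi s^2\,\#Q_s\lesssim_{C,\kappa}\sum_ss^{3-1/\kappa}
\lesssim_\kappa(\diam\alpha)^{3-1/\kappa},
\]
because $3-1/\kappa>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Condition (1) implies condition (2) with $p=q=2$. If (2) holds, then
Lemma~\ref{lem:young} shows that, with either orientation,
\[
\sigma(\gamma|_{[s,t]})\le8\,V_p(x;[s,t])\,V_q(y;[s,t]).
\]
By \eqref{eq:control}, the right side tends to $0$ uniformly as $t-s\to0$. This
is \eqref{eq:criterion}.

Suppose that (3) holds. If a subarc has diameter less than
$\frac12\diam\Gamma$, then the complementary subarc has larger diameter, so the
bound in (3) applies to the given subarc. Hence every subarc $\alpha$ with
$\diam\alpha<\min\{1,\frac12\diam\Gamma\}$ satisfies the hypothesis of
Lemma~\ref{lem:three-point}, and \eqref{eq:criterion} follows again.

In each case, Theorem~\ref{thm:criterion} shows that $\gamma$ inscribes every
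rectangle.\qed

\section{Area based on conformal approximations}\label{sec:approx}

In this section we prove Proposition~\ref{prop:crosscuts}. We keep the notation
$f$, $g_r$ and $H_r$ of Section~\ref{sec:reduction}, and let
$M=\max_{\overline\D}|f|$. For $r<1$, the curves $g_r$ are smooth embedded Jordan
curves, and they converge uniformly to the parameterization $g_1$ of $\Gamma$. So
(c) implies (a). We show that (b) implies (c) and that (a) implies (b).

\subsection{Short side curves}
For $\frac34\le r<1$ and $\tau\in\R$, define the \emph{side curve}
\[
\psi_{r,\tau}\from[r,1]\to\overline\Omega,\qquad\psi_{r,\tau}(u)=f(ue^{i\tau}).
\]
It runs from $g_r(\tau)$ to $\Gamma$, and its length may be infinite. Define
$\eta(r)\ge0$ by
\[
\eta(r)^2=\int_{\{2r-1<|\zeta|<1\}}|f'(\zeta)|^2\ud\zeta.
\]
This is the area of the region between $g_{2r-1}$ and $\Gamma$. Since
$|\Omega|<\infty$, we have $\eta(r)\to0$ as $r\to1$.

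\begin{lemma}\label{lem:sides}
Let $\frac34\le r<1$ and let $I\subset\R$ be an interval of length $1-r$. Then
$\ell(g_r|_I)\le\eta(r)$, and there is a $\tau\in I$ such that
$\ell(\psi_{r,\tau})\le2\eta(r)$.
\end{lemma}
\begin{proof}
The open disc of radius $1-r$ about $re^{it}$ lies in the annulus that defines
$\eta(r)$. The mean value inequality for $|f'|^2$ gives
\[
\pi(1-r)^2|f'(re^{it})|^2\le\eta(r)^2
\]
for all $t$, which proves the first statement. By the Cauchy--Schwarz inequality
and Fubini's theorem,
\[
\frac1{1-r}\int_I\ell(\psi_{r,\tau})^2\ud\tau
\le\int_I\int_r^1|f'(ue^{i\tau})|^2\ud u\ud\tau
\le\frac{\eta(r)^2}{r}\le2\eta(r)^2,
\]
which proves the second.
\end{proof}

\subsection{Proof that (b) implies (c)}
We first show that the family $(H_r)_{3/4\le r<1}$ is uniformly equicontinuous.
If $0<\tau'-\tau<2\pi$, then
\[
\beta_{r,\tau,\tau'}
=\bar\psi_{r,\tau}\diamond g_r|_{[\tau,\tau']}\diamond\psi_{r,\tau'}
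\]
is a crosscut of $\Omega$, since it is the image under $f$ of a crosscut of $\D$.
Let $\epsilon>0$. By (b) and the uniform continuity of $f$, there is a
$0<\delta<\frac14$ such that
\begin{equation}\label{eq:arch}
|A(\beta_{r,\tau,\tau'})|<\epsilon
\end{equation}
whenever $r>1-\delta$, $0<\tau'-\tau<2\delta$, and $\beta_{r,\tau,\tau'}$ is
rectifiable. Decreasing $\delta$, we may also assume that $3M\eta(r)<\epsilon$
for $r>1-\delta$.

Let $r>1-\delta$ and $|t-t'|<\delta$. By Lemma~\ref{lem:sides}, there are
$\tau\in[t,t+1-r]$ and $\tau'\in[t',t'+1-r]$ whose side curves have length at
most $2\eta(r)$. Note that $|\tau-\tau'|<2\delta$. By the first part of that
lemma and \eqref{eq:A-length},
\[
|H_r(\tau)-H_r(t)|+|H_r(\tau')-H_r(t')|\le M\eta(r).
\]
If $\tau<\tau'$, then \eqref{eq:arch} and \eqref{eq:A-length} give
\begin{align*}
|H_r(\tau')-H_r(\tau)|
&\le|A(\beta_{r,\tau,\tau'})|+|A(\psi_{r,\tau})|+|A(\psi_{r,\tau'})|\\
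&\le\epsilon+2M\eta(r).
\end{align*}
The final bound also holds if $\tau>\tau'$, by symmetry, and trivially if
$\tau=\tau'$. Therefore $|H_r(t')-H_r(t)|<2\epsilon$. The remaining functions
$H_r$, with $\frac34\le r\le1-\delta$, have a common Lipschitz constant. This
proves equicontinuity.

Let $E$ be the set of $\tau\in\R$ for which $\psi_{3/4,\tau}$ is rectifiable.
Lemma~\ref{lem:sides} shows that $E$ is dense. Let $\tau,\tau'\in E$ with
$0<\tau'-\tau<2\pi$, and write $\Delta_r=H_r(\tau')-H_r(\tau)$. For $r<r'<1$, the
cell
\[
f\big(\{ue^{it}:r\le u\le r',\ \tau\le t\le\tau'\}\big)
\]
has area at most $\eta(r)^2$. Its boundary consists of $g_r|_{[\tau,\tau']}$,
$g_{r'}|_{[\tau,\tau']}$, and parts of two side curves. By \eqref{eq:green} and
\eqref{eq:A-length},
\[
|\Delta_{r'}-\Delta_r|
\le\eta(r)^2+\tfrac12M\big(\ell(\psi_{r,\tau})+\ell(\psi_{r,\tau'})\big).
\]
The right side tends to $0$ as $r\to1$, so $\Delta_r$ converges. Subdividing
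longer intervals, we see that $H_r(\tau')-H_r(\tau)$ converges for all
$\tau,\tau'\in E$.

The functions $(s,t)\mapsto H_r(t)-H_r(s)$ are thus equicontinuous and converge
on a dense subset of $\R^2$, so they converge uniformly on compact sets. Setting
$s=0$ gives (c).\qed

\subsection{Proof that (a) implies (b)}
Let $\gamma_n$ and $h_n$ be as in Definition~\ref{def:LR}, let $\Gamma_n$ be the
image of $\gamma_n$, and let $h=\lim h_n$. Let $\beta\from[0,1]\to\C$ be a
rectifiable crosscut from $a=\gamma(s)$ to $b=\gamma(t)$, where $s<t<s+2\pi$. We
claim that
\begin{equation}\label{eq:h-crosscut}
\big|A(\beta)-(h(t)-h(s))\big|\le\diam\big(\beta\cup\gamma([s,t])\big)^2.
\end{equation}

To prove this, we modify the ends of $\beta$ so that they land on $\Gamma_n$. The
compact set
\[
E_n=\Gamma_n\cup[a,\gamma_n(s)]\cup[b,\gamma_n(t)]
\]
contains $a$ and $b$, and it lies within distance
$\|\gamma_n-\gamma\|_\infty$ of $\Gamma$. For large $n$ we have
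$\beta(\frac12)\notin E_n$. Let $(u_n,v_n)$ be the component of
$\beta^{-1}(\C\setminus E_n)$ that contains $\frac12$. Compact subsets of
$\beta((0,1))$ have positive distance from $\Gamma$, so $u_n\to0$ and $v_n\to1$.

If $n$ is large and $\beta(u_n)\notin\Gamma_n$, then $\beta(u_n)$ lies on
$[a,\gamma_n(s)]$. In that case, prolong $\beta|_{[u_n,v_n]}$ along this segment,
in the direction of $\gamma_n(s)$, until it first meets $\Gamma_n$. Do the same
at the other end, and call the resulting path $\beta_n$. For large $n$ the added
segments are far from each other and from the opposite ends of
$\beta|_{[u_n,v_n]}$, and they miss $\beta((u_n,v_n))$ because they lie in $E_n$.
So $\beta_n$ is a rectifiable arc that meets $\Gamma_n$ only at its endpoints.
The pieces added and removed have total length tending to $0$, so
$A(\beta_n)\to A(\beta)$ by \eqref{eq:A-length}.

The endpoints of $\beta_n$ tend to $a$ and $b$. Since $\gamma_n\to\gamma$
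uniformly and $\gamma$ is injective modulo $2\pi$, we can write them as
$\gamma_n(s_n)$ and $\gamma_n(t_n)$ with $s_n\to s$ and $t_n\to t$. For large
$n$, the arcs $\beta_n$ and $\gamma_n|_{[s_n,t_n]}$ form a rectifiable Jordan
curve. Hence
\[
\big|A(\beta_n)-(h_n(t_n)-h_n(s_n))\big|
\le\diam\big(\beta_n\cup\gamma_n([s_n,t_n])\big)^2.
\]
Letting $n\to\infty$ proves \eqref{eq:h-crosscut}.

If $\diam\beta$ is small, then, after possibly reversing $\beta$, we can take
$s\in[0,2\pi]$ with $t-s$ and $\diam\gamma([s,t])$ uniformly small. Since $h$ is
uniformly continuous on $[0,4\pi]$, \eqref{eq:h-crosscut} implies (b). This
completes the proof of Proposition~\ref{prop:crosscuts}.\qed

\section{Proof of Proposition~\ref{prop:majorant}}\label{sec:winding}

Let $\alpha\from[0,1]\to\C$ be an arc with final point $b$, and let $r$, $\theta$
and $\rho$ be as in Section~\ref{sec:intro-peg}. For $z\ne b$, we count the
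sheets on which $\alpha$ sweeps over $z$:
\[
N_\alpha(z)=\#\big\{\phi\in\R:z-b=|z-b|e^{i\phi}\text{ and }
\rho(\phi)\ge|z-b|\big\}.
\]
We put $N_\alpha(b)=\infty$.

\begin{lemma}\label{lem:N}
The function $N_\alpha$ is upper semicontinuous, and
$\int_\C N_\alpha=\sigma(\alpha)$.
\end{lemma}
\begin{proof}
Since $r(t)\to0$ as $t\to1$, the set $\{r\ge s\}$ is a compact subset of $[0,1)$
for each $s>0$. So the supremum defining $\rho(\phi)$ is attained whenever it is
positive, and $\{\rho\ge s\}=\theta(\{r\ge s\})$ is compact. In particular,
$\rho$ is upper semicontinuous.

Near a point $z_0\ne b$, let $\phi(z)$ be a continuous branch of $\arg(z-b)$.
Then $N_\alpha$ is the sum over $k\in\Z$ of the indicator functions of the
relatively closed sets $\{z:\rho(\phi(z)+2\pi k)\ge|z-b|\}$. Only finitely many
of these sets meet a small neighborhood of $z_0$, so $N_\alpha$ is upper
semicontinuous at $z_0$. Semicontinuity at $b$ is trivial. Finally,
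\[
\int_\C N_\alpha
=\int_0^{2\pi}\sum_{k\in\Z}\int_0^{\rho(\phi+2\pi k)}s\ud s\ud\phi
=\sigma(\alpha).\qedhere
\]
\end{proof}

The next lemma is where we use that the arc is simple. It says that each sheet
contributes at most $1$ to the winding number, however the arc oscillates there.

\begin{lemma}\label{lem:one-end}
Let $\alpha$ be an arc from $c$ to $b$ that does not meet the open ray
$\{c+\lambda(c-b):\lambda>0\}$. Then $|\Wind(\hat\alpha,z)|\le N_\alpha(z)$ for
all $z\notin\hat\alpha$.
\end{lemma}
\begin{proof}
After a rigid motion, we may assume that $b=0$, that $c$ is a positive real
number, and that $\theta(0)=0$. Then $\alpha$ does not meet $(c,\infty)$. By
Lemmas~\ref{lem:usc} and~\ref{lem:N}, it suffices to treat points
$z\notin\alpha\cup[0,\infty)$. Fix such a point.

We first lift the problem by the exponential map. Choose $t_0<1$ such that
$|\alpha|<|z|$ on $[t_0,1]$. Choose $0<\epsilon<\min_{[0,t_0]}r$, and let $t_1$
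be the first time at which $r=\epsilon$. Then $t_1>t_0$ and $\epsilon<|z|$. Put
$u_0=\log c$ and $u_1=\log\epsilon$, and let
\[
\tilde\alpha(t)=\log r(t)+i\theta(t),\qquad0\le t\le t_1.
\]
This is an arc that starts at $u_0$ and does not meet the real ray
$(u_0,\infty)$. It lies in the half-plane $\{\operatorname{Re}w>u_1\}$, except
for its final point, which lies on the boundary. Close it up to the path
\[
\Lambda=\tilde\alpha\diamond[\tilde\alpha(t_1),u_1]\diamond[u_1,u_0].
\]
Both $\exp\circ\Lambda$ and $\hat\alpha$ consist of $\alpha|_{[0,t_1]}$, then a
path from $\alpha(t_1)$ to $\epsilon$ within the open disc of radius $|z|$ about
$0$, and then $[\epsilon,c]$. So they have the same winding number around $z$.
Let $w_k=w_0+2\pi ik$, $k\in\Z$, be the zeros of $w\mapsto e^w-z$. They are
simple, and none lies on $\Lambda$. The argument principle, which extends to
continuous closed paths by polygonal approximation, gives
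\begin{equation}\label{eq:sheets}
\Wind(\hat\alpha,z)=\sum_{k\in\Z}\Wind(\Lambda,w_k).
\end{equation}

We claim that
\begin{equation}\label{eq:one-per-sheet}
|\Wind(\Lambda,w)|\le1\qquad\text{for all }w\notin\Lambda.
\end{equation}
Choose $R$ so large that $\Lambda$ lies in the disc of radius $R-1$ about $0$,
and let $\pi_R=[u_1+iR,R+iR]\diamond[R+iR,R]$. Consider the closed paths
\begin{align*}
\Lambda_1&=[R,u_0]\diamond\tilde\alpha\diamond[\tilde\alpha(t_1),u_1+iR]
\diamond\pi_R,\\
\Lambda_2&=[R,u_1]\diamond[u_1,u_1+iR]\diamond\pi_R.
\end{align*}
The path $\Lambda_2$ is the boundary of a rectangle, traversed clockwise, so its
winding number takes values in $\{0,-1\}$. The properties of $\tilde\alpha$
listed above show that $\Lambda_1$ is a Jordan curve. Cancelling segments, we
get
\begin{equation}\label{eq:difference}
\Wind(\Lambda,\cdot)=\Wind(\Lambda_1,\cdot)-\Wind(\Lambda_2,\cdot)
\end{equation}
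off these three paths. At a point inside the rectangle with imaginary part
$R-\frac12$, the left side is $0$, so the winding number of $\Lambda_1$ there is
$-1$. Therefore $\Wind(\Lambda_1,\cdot)$ also takes values in $\{0,-1\}$. Now
\eqref{eq:difference} gives \eqref{eq:one-per-sheet} on a dense set, and
Lemma~\ref{lem:usc} gives it everywhere off $\Lambda$.

Finally, suppose that $\Wind(\Lambda,w_k)\ne0$. Then the horizontal ray
$w_k+[0,\infty)$ meets $\Lambda$. It misses the two segments in $\Lambda$,
because $\operatorname{Re}w_k=\log|z|>u_1$ and $\operatorname{Im}w_k\ne0$. So it
meets $\tilde\alpha$. That is, there is a time $t$ with
$\theta(t)=\operatorname{Im}w_k$ and $r(t)\ge|z|$, so that
$\rho(\operatorname{Im}w_k)\ge|z|$. Hence the sum in \eqref{eq:sheets} has at
most $N_\alpha(z)$ nonzero terms. By \eqref{eq:one-per-sheet}, each of them is
$\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:majorant}]
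Let $\alpha$ run from $a$ to $b$, and let $c$ be an extreme point of the compact
convex set $\conv\alpha$. Then $c\in\alpha$. Let $\alpha_a$ and $\alpha_b$ be the
subarcs that run from $c$ to $a$ and from $c$ to $b$. One of them may be a single
point, in which case we omit the corresponding terms below. Since $c$ is extreme,
it does not lie strictly between two points of $\alpha$. So $\alpha_a$ and
$\alpha_b$ satisfy the hypothesis of Lemma~\ref{lem:one-end}.

Let $\triangle=[a,c]\diamond[c,b]\diamond[b,a]$. Off $\alpha\cup\triangle$, we
have
\[
\Wind(\hat\alpha,\cdot)
=\Wind(\hat\alpha_b,\cdot)-\Wind(\hat\alpha_a,\cdot)+\Wind(\triangle,\cdot).
\]
Define
\[
F_\alpha=N_{\alpha_b}+N_{\alpha_a}+\mathbf 1_{\conv\alpha}.
\]
This function is upper semicontinuous by Lemma~\ref{lem:N}, and it dominates
$|\Wind(\hat\alpha,\cdot)|$ by Lemmas~\ref{lem:one-end} and~\ref{lem:usc}.
Removing an initial part of an arc can only decrease $\rho$, so
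$\sigma(\alpha_b)\le\sigma(\alpha)$ and
$\sigma(\alpha_a)\le\sigma(\bar\alpha)$. The bound on $\int F_\alpha$ now follows
from Lemma~\ref{lem:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Integrating the pointwise bound in Proposition~\ref{prop:majorant} gives
\eqref{eq:area-sigma}. To obtain \eqref{eq:area-young}, apply
Lemma~\ref{lem:young} to $\alpha$ and to $\bar\alpha$, and use
$|\conv\alpha|\le V_p(x)V_q(y)$.
\end{proof}

\appendix

\section{A H\"older curve that is not Liouville regular}\label{app:example}

The spiral $r=\theta^{-1/2}$ is the standard example of an arc that sweeps an
infinite area. We use it to show that the exponents in
Theorem~\ref{thm:main}(1) and (3) are optimal for Liouville regularity. It is not
proposed as a counterexample to the rectangular peg problem.

Let $\Psi(z)=ze^{i/|z|^2}$ and $\Psi(0)=0$. This is a homeomorphism of the plane
and a diffeomorphism away from $0$. Let
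\[
\Omega=\Psi\big(\{z\in\D:\operatorname{Im}z>0\}\big),\qquad
\Gamma=\partial\Omega.
\]
Away from $0$, the Jordan curve $\Gamma$ is smooth except for two corners, and
neither corner is a cusp.

\begin{lemma}\label{lem:example}
The curve $\Gamma$ has a $\nu$--H\"older parameterization for every
$\nu<\frac12$, and it satisfies the inequality in Theorem~\ref{thm:main}(3) with
$\kappa=\frac13$. It is not Liouville regular.
\end{lemma}
\begin{proof}
For the first two statements, it suffices to consider the arc $\Psi([-1,1])$.

Let $m\ge2$ and $\nu=\frac m{2m+2}$. The two halves of this arc are parameterized
by $\pm u$, where $u(t)=t^{m/2}e^{it^{-m}}$ on $(0,1]$ and $u(0)=0$. Let
$0\le s<t\le1$. If $t-s\ge\frac12t^{m+1}$, then
\[
|u(t)-u(s)|\le2t^{m/2}\lesssim(t-s)^\nu.
\]
Otherwise $s>t/2$, so $|u'|\lesssim_mt^{-m/2-1}$ on $[s,t]$. Since
$(m+1)(1-\nu)=\frac m2+1$,
\[
|u(t)-u(s)|\lesssim_m(t-s)\,t^{-m/2-1}\le(t-s)^\nu.
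\]
So $u$ is $\nu$--H\"older, and $\nu\to\frac12$ as $m\to\infty$.

Next let $a,b\in[-1,1]$ with $|b|\le|a|$. Put $d=|\Psi(a)-\Psi(b)|$, and let
$\alpha$ be the part of $\Psi([-1,1])$ between these two points. If
$d\ge\frac1{100}|a|^3$, then $\diam\alpha\le2|a|\lesssim d^{1/3}$. Otherwise
$|a|-|b|\le d<\frac1{100}|a|^3$, so $\phi=b^{-2}-a^{-2}$ satisfies
$0\le\phi<\frac1{10}$. Then $a$ and $b$ have the same sign, since opposite signs
would give $d\ge|a|$. The arc $\alpha$ lies in an annular sector of width
$|a|-|b|$ and angle $\phi$, with its endpoints at opposite corners. So
\[
\diam\alpha\le(|a|-|b|)+|a|\phi\lesssim d\le d^{1/3}.
\]

Finally, let $0<\epsilon<1$. Consider the crosscut of the upper half-disc that
follows a quarter circle from $\epsilon$ to $i\epsilon$, the segment from
$i\epsilon$ to $i\epsilon/2$, and a quarter circle from $i\epsilon/2$ to
$\epsilon/2$. Its image $\beta_\epsilon$ under $\Psi$ is a rectifiable crosscut
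of $\Omega$ with diameter at most $2\epsilon$. In polar coordinates,
$x\ud y-y\ud x=r^2\ud\theta$, so
\[
A(\beta_\epsilon)
=\frac{\pi\epsilon^2}4+\frac12\int_{r=\epsilon}^{r=\epsilon/2}r^2\ud(r^{-2})
-\frac{\pi\epsilon^2}{16}\ge\log2.
\]
Thus condition (b) of Proposition~\ref{prop:crosscuts} fails, and $\Gamma$ is not
Liouville regular.
\end{proof}

\end{document}
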